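\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}


\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]

\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\title{Rectangular diagrams of surfaces: independence via crossing changes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A surface in the three-sphere given by a rectangular diagram carries two dividing sets, one for the standard contact structure and one for its mirror image. Dynnikov and Prasolov proved that the two can be prescribed independently, with the diagram of a chosen link changing only by exchange moves. Their argument rests on a long commutation theorem for moves of mirror diagrams. We give a short proof of the full statement in which no moves are commuted. The two dividing sets are recorded on two different graphs, and these graphs are passed through each other by crossing changes that disturb neither record.
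\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Motivation and examples for what follows can be found in the papers~\cite{dp17,dp21} of I.\,Dynnikov and M.\,Prasolov.

A rectangular diagram adapts a link or a surface in~$\mathbb S^3$ to two contact structures at once, the standard structure~$\xi_+$ and its mirror image~$\xi_-$. The link is Legendrian for both, and the surface is convex for both in the sense of E.\,Giroux~\cite{Gi}. For links, the two Legendrian types can be chosen independently within a topological type~\cite[Theorem~7]{DyPr}.

The main result of~\cite{dp21}, Theorem~2.2 there and Theorem~\ref{main} below, is the counterpart for surfaces. If one dividing set is realizable for~$\xi_+$ and another for~$\xi_-$, then a single diagram realizes both, in any admissible mutual position. This position fixes the number of rectangles, so questions about convex surfaces become finite searches. The method of~\cite{dp21} has been used by I.\,Dynnikov and V.\,Shastin to distinguish Legendrian knots~\cite{ds}, by I.\,Dynnikov and M.\,Prasolov to compare them algorithmically~\cite{dp26}, and by M.\,Kegel and Q.\,Ren to decide strong quasipositivity~\cite{kr}.

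The only earlier proof known to us is that of~\cite{dp21}. It breaks an isotopy into moves of two types and shows that all moves of one type can be performed first. This commutation theorem and the preparation for it occupy most of that paper. We neither use nor reprove it.

Our argument runs as follows. A dividing set is determined by a graph that cuts it into single arcs, together with the number of times it meets each edge. Take such a graph~$A$ from the given realization for~$\xi_+$, and a graph~$B$ from the one for~$\xi_-$. We draw both on one copy of the surface and put~$A\cup B$ in rectangular position, keeping the $\xi_+$-numbers on~$A$ and the $\xi_-$-numbers on~$B$. Nothing is required of the other numbers. So~$A$ may grow a finger along any band that follows~$\xi_+$, and~$B$ along any band that follows~$\xi_-$. An arbitrary band from~$A$ to~$B$ can be made to follow first~$\xi_+$ and then~$\xi_-$. The two fingers can therefore meet along any band, and this realizes any crossing change between~$A$ and~$B$. The rest of the proof concerns curves on a surface.

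Several tools are taken from~\cite[Sections~3, 5, and~7]{dp21}: mirror diagrams, split moves, the wrinkle and exchange moves behind Lemma~\ref{bigon}, and the collars in Proposition~\ref{twist}. Propositions~\ref{weak} and~\ref{twist} are versions of results of that paper. All of this is proved here. The isotopy in Lemma~\ref{bigon} is the exchange move of J.\,Birman and W.\,Menasco~\cite{bm}, and the approximation in Lemma~\ref{band} goes back to P.\,Cromwell~\cite{crom}. Finger moves are classical. The idea that a graph becomes flexible once it may be stabilized is that of D.\,Fuchs and S.\,Tabachnikov~\cite{ft}. What we believe to be new is Proposition~\ref{good} and the reduction of the theorem to it. No result of contact topology is needed, nor is the independence theorem for links.

\subsection{Prerequisites}
We recall the constructions of~\cite[Section~2]{dp17}. The join~$\mathbb S^3=\mathbb S^1*\mathbb S^1$ has coordinates~$(\theta,\varphi)\in\mathbb T^2$ and~$\tau\in[0;1]$, where~$\theta$ collapses at~$\tau=0$ and~$\varphi$ at~$\tau=1$. The circles~$\mathbb S^1_{\tau=0}$ and~$\mathbb S^1_{\tau=1}$ are the \emph{binding circles}, and
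$$\xi_\pm=\ker\bigl(\cos^2(\pi\tau/2)\,d\varphi\pm\sin^2(\pi\tau/2)\,d\theta\bigr).$$
A point~$v\in\mathbb T^2$ defines an \emph{edge}~$\widehat v=v\times[0;1]$. Meridians~$\{\theta\}\times\mathbb S^1$ and longitudes~$\mathbb S^1\times\{\varphi\}$ are called \emph{levels}. The edges over a level~$x$ have a common endpoint on a binding circle, the \emph{vertex}~$\widehat x$.

A \emph{rectangular diagram of a link} is a finite set~$R\subset\mathbb T^2$ with zero or two points on each level. The edges over it form a link~$\widehat R$. An \emph{exchange move} translates the two points on one level to a parallel level disjoint from~$R$, across a rectangle containing no other point of~$R$.

The bottom left and top right corners of a rectangle~$[\theta_1;\theta_2]\times[\varphi_1;\varphi_2]\subset\mathbb T^2$ have \emph{type}~$\diagdown$, and the other two have type~$\diagup$. A \emph{rectangular diagram of a surface} is a finite set~$\Pi$ of rectangles with two properties.
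\begin{itemize}
\item If a corner of one rectangle lies in another, then it is a corner of both, and they occupy opposite quadrants at it.
\item Each level contains at most two \emph{free} corners, that is, corners of only one rectangle.
\end{itemize}
The four edges over the corners of a rectangle~$r$ bound a disc~$\widehat r$, its \emph{tile}. The interior of~$\widehat r$ is the graph of a function~$\tau$ on the interior of~$r$ that tends to~$1$ at the vertical sides and to~$0$ at the horizontal ones. The tile is tangent to~$\xi_+$ along its $\diagup$-edges and to~$\xi_-$ along its $\diagdown$-edges. The tiles form an embedded surface~$\widehat\Pi$ bounded by the edges over the free corners.

A \emph{mirror diagram} is a finite set~$M\subset\mathbb T^2$ whose points, called \emph{mirrors}, each have type~$\diagup$ or~$\diagdown$. We write~$\widehat M$ for the graph formed by the edges over~$M$, equipped with its \emph{ribbon}. This is the germ of a surface that contains the graph in its interior and is tangent to~$\xi_+$ along the $\diagup$-edges and to~$\xi_-$ along the $\diagdown$-edges. It consists of a disc at each vertex, orthogonal to the binding circle, and a band making a quarter turn along each edge. The corners of~$\Pi$ form a mirror diagram whose graph is the $1$-skeleton of~$\widehat\Pi$.

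We quote one substantial result, which is also a prerequisite of~\cite{dp21}.

\begin{theo}[{\cite[Proposition~5]{dp17}}]\label{fill}
Let~$M$ be a mirror diagram. Let~$S\subset\mathbb S^3$ be a compact surface, possibly with corners, such that~$\partial S\subset\widehat M\subset S$ and~$S$ is tangent to the ribbon of~$\widehat M$ along every edge. Then an isotopy fixed on~$\widehat M$ and preserving this tangency takes~$S$ to a surface of the form~$\widehat\Pi$.
\end{theo}

The mirrors of~$M$ are then corners of~$\Pi$, with the same types. The theorem gives no control over the other corners.

\subsection{Conventions and notation}
Everything is piecewise smooth, and isotopies are ambient. A $C^0$-isotopy is one that is not required to respect tangent planes. We smooth isotopies and put them in general position when necessary. Ribbons may be shrunk or perturbed, provided their tangent planes along the graph are kept.

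The arc of~$\mathbb S^1$ running from~$a$ to~$b$ in the positive direction is~$[a;b]$. A level is \emph{new} if no diagram under consideration uses it. It is \emph{next to} a parallel level~$x$ if no level in use lies between them. Interchanging~$\theta$ and~$\varphi$ preserves types, and reversing~$\theta$ swaps them. We treat only one of several cases related by these symmetries.

\subsection{Organization of the paper}
Section~\ref{main-sec} states the theorem and deduces it from the results of the two later sections, which do not depend on that deduction. Section~\ref{moves-sec} deals with pairs of curves on a rectangular surface. Section~\ref{mirror-sec} contains the crossing change argument.

\section{Independence of the two dividing sets}\label{main-sec}

\subsection{Dividing configurations}

\begin{defi}
Let~$F$ be a compact surface, possibly disconnected or non-orientable. An \emph{abstract dividing set} on~$F$ is an oriented proper one-dimensional submanifold~$\delta$ such that~$F$ cut along~$\delta$ has an orientation inducing that of~$\delta$ on both banks. A \emph{dividing configuration} is an ordered pair~$D=(\delta_+,\delta_-)$ of abstract dividing sets. Two configurations are \emph{weakly equivalent} if their first entries are isotopic and so are their second entries, endpoints being allowed to slide.\footnote{In~\cite{dp21} this is phrased in terms of homeomorphisms homotopic to the identity. For homotopies of the pair~$(F,\partial F)$ the two notions agree~\cite{ep}.}

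We keep the two curves transverse, with no common point on~$\partial F$. The components of their complement are the \emph{regions} of~$D$. A region is bounded by arcs or circles of~$\partial F$ and by \emph{sides}, each of which lies in~$\delta_+$ or~$\delta_-$ and has the corresponding sign. We call~$D$ \emph{admissible} if every component of either curve meets the other curve, and every region is a disc whose intersection with~$\partial F$ is empty or a single arc.
\end{defi}

In the \emph{canonic configuration}~$(\delta_+,\delta_-)$ of~$\widehat\Pi$, every tile contains an arc of~$\delta_+$ joining the midpoints of its $\diagdown$-edges and an arc of~$\delta_-$ joining those of its $\diagup$-edges. The arcs cross once, and both are oriented by increasing~$\varphi$. This configuration is admissible and dual to the tiling: its regions correspond to the vertices, and its intersection points to the tiles. Around a vertex on~$\mathbb S^1_{\tau=1}$, both curves run in the direction of increasing~$\varphi$.

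\begin{defi}
Let~$L\subset\mathbb S^3$ be an oriented link with numbered components, and~$F\subset\mathbb S^3$ a compact surface such that~$F\cap L$ is a sublink of~$\partial F$. Let~$\phi$ be an orientation-preserving homeomorphism of~$\mathbb S^3$ with~$\phi(F)=\widehat\Pi$ and~$\phi(L)=\widehat R$, respecting the orientation and numbering of the link.

The pair~$(\Pi,\phi)$ is a \emph{proper realization at~$R$} of a configuration~$D$ if~$\phi(D)$ is isotopic in~$\widehat\Pi$ to the canonic configuration. It is a \emph{proper $\pm$-realization at~$R$} of an abstract dividing set~$\delta$ if~$\phi(\delta)$ is isotopic to the canonic~$\delta_\pm$.
\end{defi}

In~\cite{dp21} equality is required in place of these isotopies. It can always be achieved by adjusting~$\phi$.

\subsection{The theorem and its proof}

\begin{theo}\label{main}
Let~$L$ and~$F$ be as above, and let~$\delta_0$, $\delta_1$ be abstract dividing sets on~$F$. Suppose that~$(\Pi_0,\phi_0)$ is a proper $+$-realization of~$\delta_0$ at~$R$, that~$(\Pi_1,\phi_1)$ is a proper $-$-realization of~$\delta_1$ at~$R$, and that the embeddings~$\phi_0$, $\phi_1$ of~$F\cup L$ are joined by a $C^0$-isotopy fixed on~$L$. Then:
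\begin{enumerate}
\item some admissible configuration is weakly equivalent to~$(\delta_0,\delta_1)$;
\item every such configuration has a proper realization at a diagram obtained from~$R$ by finitely many exchange moves.
\end{enumerate}
\end{theo}

\begin{proof}
We call a component of~$\partial F$ \emph{loose} if it is not part of~$L$. Objects carried along by an isotopy keep their names.

\medskip\noindent\emph{Step 1.} Align the two surfaces along~$\widehat R$:\\
By Proposition~\ref{twist} we may assume that~$\widehat\Pi_0$ and~$\widehat\Pi_1$ leave~$\widehat R$ in the same direction, and that this direction is kept throughout the isotopy between them. Identify~$F$ with~$\widehat\Pi_0$ and~$L$ with~$\widehat R$ by means of~$\phi_0$. Shift the levels of~$\Pi_1$ that miss~$R$ slightly, so that they are not levels of~$\Pi_0$.

Let~$M_i$ be the mirror diagram consisting of the corners of~$\Pi_i$ and the remaining points of~$R$, the latter with type~$\diagup$. Subdivide every edge of~$\widehat M_1$ outside~$\widehat R$ by two $\diagdown$-mirrors, as in Subsection~\ref{split-subsec}. This is an isotopy of the ribbon graph, and we let it carry the surface~$\widehat\Pi_1$ along. Now~$M_0$ and~$M_1$ agree on~$R$ and share no mirrors or levels except those of~$R$. Put~$A=\widehat M_0$ and~$B=\widehat M_1$.

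\medskip\noindent\emph{Step 2.} Draw both graphs on one surface:\\
Let~$S$ be the union of~$F$ and the ribbon of~$A$. It consists of~$F$ with an external collar along every boundary component, and an annulus along every component of~$L$ disjoint from~$F$. Let~$F_1\subset F$ be obtained by pushing the loose components slightly inwards.

The given isotopy, followed by this push and a small perturbation, takes~$\widehat\Pi_1$ to~$F_1$ and~$B$ to a graph~$B'\subset S$. Outside~$\widehat R$, this graph meets~$A$ transversely at interior points of edges. By Step~1 and uniqueness of tubular neighborhoods, the isotopy can be chosen stationary near~$\widehat R$.

\medskip\noindent\emph{Step 3.} Make the surface rectangular:\\
By Proposition~\ref{good}, an isotopy fixed on~$\widehat R$ takes~$A\cup B'$, with its neighborhood in~$S$, to the ribbon graph of a mirror diagram. Each edge of~$A$ keeps its number of $\diagdown$-mirrors, and each edge of~$B$ its number of $\diagup$-mirrors. The vertices of~$A$ and~$B$ return to their original places, with their discs cooriented as before.

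By Lemma~\ref{band} we can add the components of~$\partial S$ to this mirror diagram so that each carries mirrors of both types. By Theorem~\ref{fill} we may then assume that~$S=\widehat\Pi$. Let~$(\delta_+,\delta_-)$ be its canonic configuration.

\medskip\noindent\emph{Step 4.} Identify the dividing sets:\\
Each tile of~$\widehat\Pi_0$ has become a disc~$\Delta\subset F$ made of tiles of~$\widehat\Pi$ and disjoint from~$\partial S$. By Step~3, the curve~$\delta_+$ meets the two former $\diagdown$-edges of~$\Delta$ once each and misses the other two. So~$\delta_+\cap\Delta$ consists of one arc and possibly some circles. Circles are excluded by Corollary~\ref{tight}. Hence~$\delta_+\cap F$ is isotopic to~$\delta_0$. The orientations agree as well: both are determined by the cooriented discs at the vertices of~$A$ on~$\mathbb S^1_{\tau=1}$, and these are as they were originally.

In the same way, $\delta_-\cap F_1$ is isotopic to the copy of~$\delta_1$ on~$F_1$.

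\medskip\noindent\emph{Step 5.} Prove~(1):\\
Every component of~$F$ meets both~$\delta_0$ and~$\delta_1$. By Lemma~\ref{admissible} it remains to show that every component~$c$ of~$\partial F$ meets~$\delta_0\cup\delta_1$. Suppose that~$c$ does not.

On the component of~$S$ containing~$c$, move~$\delta_-$ by an isotopy that is supported near~$F$ and stretches~$F_1$ back to~$F$. Then~$c$ misses both curves. By Lemma~\ref{move} the new configuration is admissible, so~$c$ bounds a disc disjoint from~$\delta_+$. On one side of~$c$ lies a collar reaching~$\partial S$, so this disc is a component of~$F$. But every component of~$F$ meets~$\delta_+$, a contradiction.

\medskip\noindent\emph{Step 6.} Prove~(2):\\
Let~$D$ be an admissible configuration on~$F$ weakly equivalent to~$(\delta_0,\delta_1)$. Let~$S'\subset S$ be the union of~$F$ and the collars along its loose components. It is bounded by cycles of edges, so it is given by a subset of~$\Pi$, and~$S'\cap L$ is a sublink of~$\partial S'$.

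By Step~4 we can isotope~$\delta_+$ and~$\delta_-$ separately in~$S'$ so that they restrict to~$D$ on~$F$. Both curves reach the outer boundary of each collar, and at least one reaches its inner boundary. By Lemma~\ref{admissible} we can make their restriction to each collar admissible too. Every region of the resulting configuration~$D'$ on~$S'$ is a region of~$F$, a region of a collar, or a union of two such discs along one arc. So~$D'$ is admissible.

By Proposition~\ref{weak}, $D'$ has a proper realization at a diagram obtained from~$R$ by exchange moves. Since~$D'$ is admissible on both sides of the loose components, their union passes through each region at most once and crosses each side at most once. So they can be isotoped to disjoint simple cycles of edges of the dual tiling without changing the configuration on~$F$. Then~$F$ is a union of tiles, and the corresponding rectangles realize~$D$.
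\end{proof}

\begin{rema}
If~$\partial F\subset L$, then Steps~1--4 already realize some configuration weakly equivalent to~$(\delta_0,\delta_1)$ at~$R$ itself. Exchange moves are needed only to prescribe the mutual position of the curves.
\end{rema}

\section{Moves of rectangular diagrams of surfaces}\label{moves-sec}

In this section a diagram~$\Pi$ comes with a diagram~$R$, possibly empty, such that each component of~$\widehat R$ is contained in~$\partial\widehat\Pi$ or disjoint from~$\widehat\Pi$. A configuration on~$\widehat\Pi$ is \emph{attainable} if it has a proper realization, with~$L=\widehat R$, at a diagram obtained from~$R$ by exchange moves. Attainable configurations are admissible.

\subsection{Bigon moves}
Take an arc in a region that joins sides of different signs, and push one of the curves along it slightly across the other. This \emph{bigon creation} cuts the region along the arc and adds a two-sided region, a \emph{bigon}. It preserves admissibility. The inverse operation, a \emph{bigon reduction}, merges the regions that lie opposite the bigon at its two corners. A \emph{half-bigon creation} slides an endpoint of one curve past an adjacent endpoint of the other, producing one new intersection point.

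\begin{lemm}\label{bigon}
Let~$D$ be attainable.

\emph{(a)} The result of a bigon reduction in~$D$ is attainable, with two exceptions: when the bigon lies on a sphere containing only two intersection points, and when two distinct regions meeting the boundary are merged. In both exceptions the result is not admissible.

\emph{(b)} The result of a bigon or half-bigon creation in~$D$ is attainable. A half-bigon creation can be realized without changing~$R$.
\end{lemm}

\begin{proof}
We may assume that~$D$ is the canonic configuration of~$\widehat\Pi$.

(a) The bigon corresponds to a level, say the meridian~$\theta_2$, that is covered by the sides of two rectangles
$$r_1=[\theta_1;\theta_2]\times I,\qquad r_2=[\theta_2;\theta_3]\times J,\qquad I=[\varphi_1;\varphi_2],\quad J=[\varphi_2;\varphi_1].$$
If~$\theta_1=\theta_3$, their tiles form a sphere, which is the first exception. Otherwise~$\theta_2\in(\theta_1;\theta_3)$, and the regions to be merged are those of the meridians~$\theta_1$ and~$\theta_3$. Assume that they do not both meet the boundary.

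Call the meridians in~$[\theta_1;\theta_2)$ \emph{left} and those in~$(\theta_2;\theta_3]$ \emph{right}. The rectangles~$r_1$, $r_2$ contain no corners or points of~$R$ other than their own corners. This has two consequences.
\begin{itemize}
\item Corners and points of~$R$ have~$\varphi\in J$ on left meridians and~$\varphi\in I$ on right ones. The values~$\varphi_1$, $\varphi_2$ occur only on~$\theta_1$ and~$\theta_3$.
\item If a rectangle other than~$r_1$ has a side on a left meridian, then either this side lies over~$J$, or the rectangle passes through~$r_1$ and has both vertical sides in~$(\theta_1;\theta_2)$. The same holds for~$r_2$, right meridians, and~$I$.
\end{itemize}

Delete~$r_1$ and~$r_2$. Move the right meridians in use, in order and with everything on them, into a short interval~$(\theta_1-\varepsilon;\theta_1]$, so that~$\theta_3$ lands on~$\theta_1$. A point can enter a rectangle only by passing exactly one of its vertical sides, at a height belonging to that side. The two observations rule this out. At~$(\theta_1,\varphi_1)$ and~$(\theta_1,\varphi_2)$ the former neighbors of~$r_1$ and~$r_2$ occupy opposite quadrants. At most one of the two merged meridians carried free corners. So we obtain a diagram~$\Pi'$ of a surface, and by the first observation~$R$ undergoes exchange moves.

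To see the isotopy, consider the sphere~$\Sigma=\mathbb S^1_{\tau=1}*\{\varphi_1,\varphi_2\}$, which bounds the balls~$U_I=\mathbb S^1_{\tau=1}*I$ and~$U_J=\mathbb S^1_{\tau=1}*J$. The tile~$\widehat r_1$ is parallel in~$U_I$ to the disc~$[\theta_1;\theta_2]*\{\varphi_1,\varphi_2\}\subset\Sigma$. Between them lie only parts of tiles with both vertical sides in~$(\theta_1;\theta_2)$. Press~$\widehat r_1$ onto this disc, pushing whatever it meets ahead of it into~$U_J$. Press~$\widehat r_2$ onto~$\Sigma$ in the same way from the other side.

Now everything attached to left meridians lies in~$U_J$ near~$[\theta_1;\theta_3]$, and everything attached to right meridians lies in~$U_I$. Over~$(\theta_1-\varepsilon;\theta_3+\varepsilon)$ the surface and the link meet~$\Sigma$ only in the flat disc~$[\theta_1;\theta_3]*\{\varphi_1,\varphi_2\}$. Slide the contents of~$U_I$ in the $\theta$-direction as the right meridians were moved. This shrinks the flat disc to a pair of edges. Pushing the displaced pieces back through~$\Sigma$ gives~$\widehat\Pi'$. Its canonic configuration is~$D$ with the bigon reduced.

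(b) Let the region being cut be that of the meridian~$\theta_0$. Let the two sides correspond to a $\diagdown$-corner~$(\theta_0,\varphi_1)$ and a $\diagup$-corner~$(\theta_0,\varphi_2)$, and define~$I$, $J$ as before. Every side of a rectangle on this meridian lies over~$I$ or over~$J$. Move the former sides to~$\theta_0+\varepsilon$ and the latter to~$\theta_0-\varepsilon$, and add the rectangles
$$[\theta_0-\varepsilon;\theta_0]\times I,\qquad[\theta_0;\theta_0+\varepsilon]\times J.$$
Because of the two types, a rectangle having one of the two given corners lies to the right of~$\theta_0$ if its side is over~$I$, and to the left if its side is over~$J$. So for small~$\varepsilon$ the result is a diagram. It has the required bigon, and reducing this bigon as in~(a) recovers~$\Pi$, which provides the isotopy.

For a half-bigon creation the two corners are free, so all the sides lie over one arc, say~$I$. Proceed as above, but omit the first new rectangle. This glues one tile to two boundary edges of the shifted surface. The free corners are in their old places, with the two types interchanged.
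\end{proof}

\subsection{Weak equivalence via bigon moves}

\begin{lemm}\label{admissible}
Let~$(\delta_+,\delta_-)$ be a configuration on a connected surface~$S$ such that both curves are non-empty and every component of~$\partial S$ meets~$\delta_+\cup\delta_-$. Then finitely many bigon creations make it admissible.
\end{lemm}

\begin{proof}
Call a region \emph{mixed} if it has sides of both signs. If a region is not mixed, push a thin finger of the missing curve into it along a path transverse to the other curve. This is a sequence of bigon creations, and all regions it affects become mixed. So we may assume that all regions are mixed. Further creations preserve this.

A region can be cut by a bigon creation along any arc joining sides of different signs. Every boundary circle of a region contains a side. Hence a region other than a disc has a non-separating arc of this kind, which we choose to join two different boundary circles if there are several. A disc region containing two arcs of~$\partial S$ has an arc of this kind that separates them. After finitely many cuts all regions are discs meeting~$\partial S$ in at most one arc.

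A component of one curve that missed the other curve would now be the only side of an adjacent region. This is impossible, since that region is mixed.
\end{proof}

\begin{lemm}\label{move}
Let~$(\delta_+,\delta_-)$ be attainable. Let~$S$ be a component of the surface, other than a sphere on which both curves are connected. Move one of the curves by an isotopy of~$S$ whose support avoids the closures of all regions meeting~$\partial S$. If the resulting curves are transverse, they form an attainable configuration.
\end{lemm}

\begin{proof}
A generic such isotopy changes the configuration by bigon creations and reductions. None of them involves a region meeting~$\partial S$, and the first exception in Lemma~\ref{bigon}(a) is excluded by hypothesis.
\end{proof}

For a canonic configuration, the condition on the support holds in a neighborhood of any union of tiles disjoint from~$\partial S$.

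\begin{coro}\label{tight}
Suppose that a component of the canonic~$\delta_\pm$ bounds a disc inside a union of tiles disjoint from~$\partial\widehat\Pi$. Then it is the only component of~$\delta_\pm$ on its component of~$\widehat\Pi$.
\end{coro}

\begin{proof}
Move~$\delta_\pm$ by an isotopy supported near the disc that shrinks the disc off the other curve. The result is not admissible, so we are on a sphere excluded in Lemma~\ref{move}.
\end{proof}

\begin{prop}\label{weak}
An admissible configuration~$D'$ that is weakly equivalent to an attainable configuration~$D=(\delta_+,\delta_-)$ is attainable.
\end{prop}

\begin{proof}
We treat the components~$S$ of the surface one at a time. Suppose first that~$S$ is a sphere on which both curves are connected. Then bigon reductions take both~$D$ and~$D'$ to the configuration with two intersection points, which is unique up to isotopy. So Lemma~\ref{bigon} applies. Now let~$S$ be any other component.

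After an isotopy of~$D'$ we have~$D'=(\delta_+,g(\delta_-))$, where~$g$ is isotopic to the identity. Inside a thin collar, drag each endpoint of~$\delta_-$ monotonically along~$\partial S$ by the total amount by which this isotopy moves it. This changes~$D$ by half-bigon creations only. So we may assume that~$g$ is joined to the identity by an isotopy~$g_t$ fixed on a collar~$C$ of~$\partial S$, and that the curves meet~$C$ in disjoint spanning arcs.

Next we separate the boundary regions from the support of~$g_t$, always keeping~$D'=(\delta_+,g(\delta_-))$. If a component of~$C$ misses~$\delta_+$, push a finger of~$\delta_+$ into it along a path transverse to~$\delta_-$ and~$g(\delta_-)$. If it misses~$\delta_-$, push a finger of~$\delta_-$ into it along a path~$\alpha$ such that~$\alpha$ and~$g(\alpha)$ are transverse to~$\delta_+$. Then apply Lemma~\ref{admissible} to each component of~$C$. Both~$D$ and~$D'$ undergo only bigon creations. Call the results~$E$ and~$E'$.

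The configuration~$E$ is attainable, and its restriction to~$C$ is admissible. So the regions meeting~$\partial S$ do not reach the inner boundary of~$C$. By Lemma~\ref{move} applied to~$g_t$, the configuration~$E'$ is attainable.

Finally, return from~$E'$ to~$D'$ by undoing the creations. Every configuration on the way arises from~$D'$ by bigon creations and is therefore admissible. So Lemma~\ref{bigon}(a) applies at each step.
\end{proof}

\subsection{Turning a surface around its boundary}

\begin{prop}\label{twist}
In Theorem~\ref{main}, the realizations and the isotopy can be changed, keeping all hypotheses, so that the following holds. The surfaces~$\widehat\Pi_0$ and~$\widehat\Pi_1$ leave every component~$K$ of~$\widehat R\cap\partial\widehat\Pi_0$ in the same direction, and the isotopy keeps this direction.
\end{prop}

\begin{proof}
Fix~$K$. The directions normal to~$K$ form a torus~$T$, where at a vertex we round off the corner of~$K$ in the plane orthogonal to the binding circle. The directions lying in~$\xi_+$ and those lying in~$\xi_-$ form two families of curves on~$T$. They meet exactly over the vertices, and over each edge one turns by~$\pi$ relative to the other. So they lift to a square grid in the universal cover of~$T$, which we draw with~$\xi_+$ vertical.

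The inward direction of~$\widehat\Pi_i$ traces a closed curve in~$T$. It lifts to a periodic monotone staircase~$P_i$ in the grid, with a vertical step for each $\diagup$-edge of~$K$ and a horizontal step for each $\diagdown$-edge. The isotopy, smoothed near~$K$, gives a homotopy between the two closed curves. So a choice of the lift~$P_1$ determines~$P_0$, and both have the same period, with~$p$ horizontal and~$q$ vertical steps. If~$P_0=P_1$, the homotopy can be deformed to a constant one. Thus it suffices to make the staircases coincide.

\medskip\noindent\emph{Case 1}: $p,q>0$.\\
A half-bigon creation in~$\Pi_1$ at a vertex where~$P_1$ turns flips this turn, and its translates, across a unit square. It changes~$\delta_-$ only by an isotopy. If~$P_1$ lies somewhere on one side of~$P_0$, then among its points farthest from~$P_0$ on that side there is a turn whose flip brings it closer. So finitely many flips suffice.

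\medskip\noindent\emph{Case 2}: $p=0$.\\
Here~$P_0$ and~$P_1$ are vertical lines. Each level of~$K$ carries two free corners of~$\Pi_1$, a bottom right corner~$u$ and a top left corner~$w$. Shift all these levels in~$\Pi_1$ by~$-\varepsilon$, and denote the shifted corners by~$u'$, $w'$. For each meridian of~$K$, add the rectangle with top left corner~$u'$ and bottom right corner~$w$. For each longitude of~$K$, add the one with top left corner~$u$ and bottom right corner~$w'$.

Each new rectangle is thin and runs along the part of its level not covered by sides of the old ones. Consecutive new rectangles share a $\diagdown$-corner, and the free corners are again the original points. So we have attached a collar with boundary~$K$ to the shifted surface. The curve~$\delta_-$ crosses it in spanning arcs and keeps its isotopy class.

At a vertex of~$K$ the collar starts in the direction opposite to the old one and makes a U-turn to the shifted vertex. So~$P_1$ moves to an adjacent vertical line. The symmetric construction with~$+\varepsilon$ makes the U-turn on the other side and moves~$P_1$ the other way. Finitely many collars bring~$P_1$ to~$P_0$.

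\medskip\noindent\emph{Case 3}: $q=0$.\\
Apply the mirror image of Case~2 to~$\Pi_0$. This preserves the isotopy class of~$\delta_+$.
\end{proof}

\section{Mirror diagrams and crossing changes}\label{mirror-sec}

\subsection{Splitting and subdivision}\label{split-subsec}
Let~$\mu$ be a mirror on a level~$x$, and~$J$ an open arc of~$x$ with one end at~$\mu$ and no mirror at the other end. Take a new level~$x'$ next to~$x$ according to the following rule:
\begin{itemize}
\item[$(*)$] $x'$ is on the positive side of~$x$ if~$\mu$ has type~$\diagup$ and~$J$ precedes~$\mu$, or if~$\mu$ has type~$\diagdown$ and~$J$ follows~$\mu$. Otherwise it is on the negative side.
\end{itemize}
Move the mirrors of~$J$ to~$x'$, and put on~$x'$ a copy of~$\mu$. We call this \emph{splitting~$J$ off along~$\mu$}.

\begin{lemm}\label{split}
Up to isotopy, a splitting slits the ribbon along an arc that enters the disc at~$\widehat x$ at the other end of~$J$, passes through~$\widehat x$, and runs along~$\widehat\mu$.
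\end{lemm}

\begin{proof}
The slit separates the sector~$J$ of the disc, together with one half of the band along~$\widehat\mu$. The band makes a quarter turn. By the formula for~$\xi_\pm$, at its far end this half lies on the side specified in~$(*)$. So the sector and the half-band can be carried to~$x'$ without meeting anything.
\end{proof}

Given a mirror~$\nu$ on~$x$, put a mirror~$\mu$ of any chosen type on~$x$ close to~$\nu$, so that the other level through~$\mu$ is new. This only attaches a tongue to the ribbon. Then split off an arc containing~$\nu$ alone along~$\mu$. The edge~$\widehat\nu$ becomes a path of three edges, two of the chosen type and one of the type of~$\nu$. The ribbon graph changes by an isotopy that does not move the old vertices. We call this a \emph{subdivision}.

\subsection{Adding bands}

\begin{lemm}\label{band}
Let~$\gamma$ be the core of an annulus disjoint from~$\widehat M$, or of a band attached to the discs at two vertices of~$\widehat M$ and otherwise disjoint from it. An isotopy fixing~$\widehat M$ and its ribbon turns the annulus or band into the ribbon of a chain of edges in a larger mirror diagram, passing through new levels only. We may require that both types occur in the chain, with all $\diagup$-edges coming first.
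\end{lemm}

\begin{proof}
Arrange that~$\gamma$ begins and ends, if it has ends, along new edges in the given sectors, and otherwise avoids the binding circles. Its projection to~$\mathbb T^2$ misses~$M$. Approximate a generic projection by a path of horizontal and vertical segments on distinct new levels, so that at each self-crossing the strand with larger~$\tau$ is vertical. Raise the vertical segments to~$\tau=1$ and lower the horizontal ones to~$\tau=0$, where each shrinks to a vertex. This isotopy turns~$\gamma$ into a chain of edges.

Give these edges any types. The resulting ribbon differs from the given one by some number of half-twists. Changing one type adds a half-twist whose sign depends only on the direction of the change. Subdivisions supply as many edges of either type as we wish without altering the ribbon. So the difference can be removed, leaving edges of both types. For the same reason, the order of the types along the chain does not affect the ribbon.
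\end{proof}

\subsection{Passing one graph through another}
Let~$M_0$ and~$M_1$ be mirror diagrams that contain a link diagram~$R$, with the same types, and share no mirrors or levels except those of~$R$. Put~$A=\widehat M_0$ and~$B=\widehat M_1$.

\begin{defi}
A \emph{position} is a pair of ribbon graphs~$(A',B')$ obtained from~$A$ and~$B$ by two independent isotopies stationary near~$\widehat R$, such that outside~$\widehat R$ they meet only in double points. A \emph{double point} is an interior point of an edge of each graph, near which the two ribbons coincide and the two edges are transverse. Thus~$A'\cup B'$ is a ribbon graph.

A position is \emph{good} if an isotopy fixed on~$\widehat R$ takes~$A'\cup B'$ to the ribbon graph of a mirror diagram so that:
\begin{enumerate}
\item each edge of~$A$ becomes a path with the same number of $\diagdown$-mirrors (zero or one) as it had in~$M_0$;
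\item each edge of~$B$ becomes a path with the same number of $\diagup$-mirrors as it had in~$M_1$;
\item the disc at each vertex of~$A$ or~$B$ returns to its original place with its original coorientation.
\end{enumerate}
\end{defi}

A double point can be \emph{resolved} in two ways, by lifting~$B'$ off the common ribbon to one side or the other.

\begin{lemm}\label{resolve}
Let a position~$Y'$ be obtained from a position~$Y$ by resolving one double point in either way. Then~$Y$ is good if and only if~$Y'$ is good.
\end{lemm}

\begin{proof}
If~$Y$ is good, the double point becomes a vertex whose level carries two mirrors of each graph. Moving the two mirrors of~$B$ to a new level next to it, on one side or the other, gives both resolutions.

For the converse we first describe how to recover~$Y$ from~$Y'$. Project a neighborhood of the double point to the plane of the ribbon. There~$Y'$ appears as a crossing with one strand on top. Join the two strands by a short flat band~$\beta$ in one of the four quadrants. Contracting~$\beta$ produces a vertex~$w$ at which the strands touch without crossing. Two adjacent edges at~$w$, one from each graph, lead to the projected crossing. Interchange them at~$w$ by a half-twist in which the same strand is on top. The two projected crossings now cancel by a second Reidemeister move, and~$w$ becomes the double point of~$Y$.

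Suppose that~$Y'$ is good, and carry~$\beta$ along with the isotopy that makes~$Y'$ rectangular. We perform the contraction and the interchange on the mirror diagram. In doing so we add only $\diagup$-mirrors to~$A$ and only $\diagdown$-mirrors to~$B$, and we move none of the original vertices. This will show that~$Y$ is good.

\medskip\noindent\emph{Step 1.} Make the band rectangular:\\
Subdivide the edge of~$A$ at one foot of~$\beta$ by $\diagup$-mirrors, and the edge of~$B$ at the other foot by $\diagdown$-mirrors. Slide the feet to new two-valent vertices. By Lemma~\ref{band}, we can turn~$\beta$ into a chain of edges which, read from~$A$ to~$B$, consists of $\diagup$-edges followed by $\diagdown$-edges.

\medskip\noindent\emph{Step 2.} Contract the band:\\
The level of the foot on~$A$ carries two mirrors of~$A$ and the first mirror~$\mu$ of the chain. Split off one of the two mirrors of~$A$ along~$\mu$. By Lemma~\ref{split} this pushes a finger of~$A$ along the first edge of~$\beta$. The graph~$A$ gains two mirrors of the type of~$\mu$, and the chain loses one edge. Continue in this way through all the $\diagup$-edges. Then push a finger of~$B$ from the other end through all the $\diagdown$-edges. The fingers meet at the vertex~$w$.

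\medskip\noindent\emph{Step 3.} Interchange the two edges:\\
The edges to be interchanged correspond to adjacent mirrors~$a$ of~$A$ and~$b$ of~$B$ on the level of~$w$. Apply to~$a$ the subdivision by $\diagup$-mirrors, but place the auxiliary mirror~$\mu$ just beyond~$b$, and leave~$b$ where it is. For~$A$ alone this is an ordinary subdivision. Its edge now leaves~$w$ on the other side of~$\widehat b$ and returns to its old direction on the neighboring level~$x'$. Thus the two edges have been interchanged by a half-twist. By~$(*)$, the edge of~$A$ passes on the positive side of~$\widehat b$ if~$a$ precedes~$b$, and on the negative side if~$a$ follows~$b$.

We can instead apply the same operation to~$b$, using $\diagdown$-mirrors. By~$(*)$, it is then the edge of~$B$ that passes on the positive side of~$\widehat a$ if~$a$ precedes~$b$, and on the negative side if~$a$ follows~$b$. So the two operations give opposite half-twists, and one of them is the half-twist required.
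\end{proof}

\begin{prop}\label{good}
Every position is good.
\end{prop}

\begin{proof}
The position~$(A,B)$ is good, as the mirror diagram~$M_0\cup M_1$ shows. By Lemma~\ref{resolve} it suffices to consider a position without double points. Join it to~$(A,B)$ by a generic pair of isotopies stationary near~$\widehat R$. Outside~$\widehat R$ the two graphs meet at finitely many moments, at each of which an edge of one passes transversely through an edge of the other.

Between these moments the union changes by an ambient isotopy, which preserves goodness. At each of them we can twist both ribbons around their edges to make the meeting point a double point. The positions just before and just after are then its two resolutions. By Lemma~\ref{resolve}, if one of them is good, so is the other.
\end{proof}

\end{document}
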